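\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmKH}{Theorem KH}
\newtheorem*{thmKM}{Theorem KM}
\newtheorem*{thmK}{Theorem K}
\newtheorem*{thmBD}{Theorem BD}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Twisted approximation without monotonicity]{Twisted Diophantine approximation on badly approximable sets without monotonicity}
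\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kurzweil, extended to arbitrary weights by Harrap, a vector $x$ is badly approximable precisely when its multiples approximate almost every point of the torus at every divergent monotonic rate. We remove the monotonicity. In every dimension and for all weights we construct measures on the badly approximable vectors, of dimension arbitrarily close to full, such that any divergent rate is attained for almost every $x$, with the expected asymptotic number of solutions. Here `almost every' cannot be replaced by `every'. When the weights are positive and not all equal, the targets may even be arbitrary Borel sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background -- the monotonic theory}

Let $\mu$ be Lebesgue measure on $\T^d=\R^d/\Z^d$. Write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the nearest integer point. Fix weights $\w=(w_1,\dots,w_d)$, non-negative and with sum one. The set $\Bad(\w)$ of \emph{badly approximable} vectors consists of those $x$ for which
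\[
\inf_{q\in\N}\ q\,\max_l\|qx_l\|^{1/w_l}>0,
\]
coordinates of weight zero being ignored. In the plane it is usually written $\Bad(i,j)$. It is Lebesgue null and has full Hausdorff dimension.

\begin{defin}
For any function $\psi:\N\to[0,\infty)$ put
\[
R_q:=\{\gamma\in\T^d:\ \max_l\|\gamma_l\|^{1/w_l}\le\psi(q)\}.
\]
Let $\mathbf W^x_\w(\psi)$ be the set of $\gamma\in\T^d$ such that $qx-\gamma\in R_{|q|}$ for infinitely many non-zero integers $q$, and let
\[
\mathbf V_\w(\psi):=\{x:\ \mu(\mathbf W^x_\w(\psi))=1\}.
\]
We call $\psi$ \emph{divergent} if $\sum_q\psi(q)=\infty$.
\end{defin}

By the Borel--Cantelli lemma, $\mathbf V_\w(\psi)$ is empty unless $\psi$ is divergent. The following is due to Kurzweil \cite{Kur} for equal weights, and is the main theorem of Harrap \cite{Har} in general.

\begin{thmKH}
The intersection of the sets $\mathbf V_\w(\psi)$ over all divergent non-increasing $\psi$ is $\Bad(\w)$.
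\end{thmKH}

Much of the later work keeps $\psi$ monotonic and asks what happens outside $\Bad(\w)$. Fuchs \& Kim \cite{FK} found an exact criterion for $d=1$. In higher dimensions, sufficient conditions were given by Kim \cite{Kim} and by Hussain \& Ward \cite{HW}. Recently Kim \& Neckrasov \cite{KN} obtained an exact criterion for every matrix and every dyadically regular non-increasing $\psi$.

\subsection{Background -- the non-monotonic theory}

Once monotonicity is dropped, $\psi$ may vanish outside any set of integers, so the problem includes approximation with arbitrarily restricted denominators. The doubly metric theorem of Cassels \cite[Chapter VII]{Cas}, in the form given in \cite[Theorem 6.1]{Har}, shows that $\mathbf V_\w(\psi)$ still has full Lebesgue measure for each divergent $\psi$. This says nothing about the null set $\Bad(\w)$. To our knowledge it was not known, even for $d=1$, whether $\mathbf V_\w(\psi)$ must contain a single badly approximable point.

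There are two kinds of partial result. Hauke \cite{Hau} proved Kurzweil-type theorems along the primes and related sequences. For general denominators $a_1<a_2<\cdots$, Kristensen \& Persson \cite{KP} and Hauke \& Ram\'irez \cite{HR} took $x$ typical for a measure whose Fourier transform is $O(|\xi|^{-\tau})$, such as Kaufman's measures \cite{Kau} on the badly approximable numbers. In \cite{HR} full measure is obtained for $\psi(a_n)=n^{-\sigma}$ with $\sigma<1$, provided that
\[
|a_m-a_n|\gg|m-n|^{1/\tau+\epsilon}.
\]
Chow \& Zhou \cite{CZ} reached the divergence condition, in any dimension, for radii that are monotonic and doubling in $n$, under a slightly weaker gap condition. A singular measure on the line has $\tau\le1/2$, so there these results need $a_n$ to grow faster than $n^2$. We shall assume nothing about the radii or the denominators.

\section{The main results}

\subsection{Statements of results}

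\begin{thm}\label{thm:main}
For every $d\ge1$, all weights $\w$ and every $\epsilon>0$ there is a probability measure $\nu$, with $\nu(\Bad(\w))=1$ and $\nu(B(x,r))\ll r^{d-\epsilon}$ for all balls, which has the following property. If $\psi:\N\to[0,\infty)$ is any divergent function, then for $\nu\times\mu$-almost all $(x,\gamma)$
\begin{equation}\label{eq:count}
\#\{1\le q\le Q:\ qx-\gamma\in R_q\}\ \sim\ \sum_{q\le Q}\mu(R_q)\qquad(Q\to\infty).
\end{equation}
In particular, $\nu(\mathbf V_\w(\psi))=1$.
\end{thm}

The measure does not depend on $\psi$, so the mass distribution principle gives the next statement.

\begin{cor}
For any divergent functions $\psi_1,\psi_2,\dots$,
\[
\dim\Big(\Bad(\w)\cap\bigcap_n\mathbf V_\w(\psi_n)\Big)=d.
\]
\end{cor}

For unequal weights we can say much more.

\begin{thm}\label{thm:proj}
Suppose that the weights are positive and not all equal. Then the measure in Theorem~\ref{thm:main} can be chosen so that, for all $k\in\R^d\setminus\{0\}$, its image under $x\mapsto k\cdot x$ has density $O(1/|k|)$. Consequently, if $A_1,A_2,\dots$ are any Borel subsets of $\T^d$ with $\Psi(Q):=\sum_{q\le Q}\mu(A_q)\to\infty$, then for $\nu\times\mu$-almost all $(x,\gamma)$
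\[
\#\{1\le q\le Q:\ qx-\gamma\in A_q\}=\Psi(Q)+O\big(\Psi(Q)^{1/2}\log^2\Psi(Q)\big).
\]
\end{thm}

This covers, for instance, the multiplicative targets of \cite[\S3]{Har}, with $x$ in $\Bad(i,j)$ for any positive $i\ne j$.

\subsection{Sharpness and scope}

As is well known (see \cite{Fay}), no single $x$ works for every divergent $\psi$. Indeed, choose $q_1<q_2<\cdots$ with $\|q_nx\|\to0$, and put $\psi(q_n)=1/n$ and $\psi=0$ elsewhere. Then $\mathbf W^x_\w(\psi)$ is null. So the exceptional set in Theorem~\ref{thm:main} has to depend on $\psi$.

Nor can the conclusion hold outside a set of smaller dimension. Suppose that $w_1>0$, and put $\psi(2^n)=1/n$ and $\psi=0$ elsewhere. No $x$ with $\inf_n\|2^nx_1\|>0$ lies in $\mathbf V_\w(\psi)$. Such $x$ form a winning set \cite{BFK}, as does $\Bad(\w)$ \cite{BNY1}. Hence $\Bad(\w)\setminus\mathbf V_\w(\psi)$ has dimension $d$ as well.

For equal weights our proof applies only to cubes, and we leave the case of arbitrary Borel targets open.

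\subsection{Reductions and notation}

Coordinates of weight zero are handled by taking a product with Lebesgue measure. It therefore suffices to treat equal weights (\S\ref{sec:equal}) and to prove Theorem~\ref{thm:proj} (\S\ref{sec:unequal}). We may assume that $\epsilon$ is small. Hyperplanes are then $\nu$-null, so $\nu$-almost every $x$ is irrational in the sense of \cite{Har}.

Put $e(t)=e^{2\pi it}$. Let $\mathcal X$ be the space of unimodular lattices in $\R^{d+1}$, with its invariant probability measure, and let $u_x(k_0,k):=(k_0+k\cdot x,k)$. We use Dani's correspondence in the following form, which is seen by passing to dual lattices. If
\[
\diag(t,t^{-w_1},\dots,t^{-w_d})\,u_x\Z^{d+1}
\]
stays in a compact set as $t\to\infty$ along a geometric progression, then $x\in\Bad(\w)$.

\section{Proof of Theorem~\ref{thm:main} for equal weights}\label{sec:equal}

We prove a large sieve inequality for a class of measures, deduce \eqref{eq:count} from it, and then construct such measures on $\Bad(\w)$. The letter $K$ denotes one of $1,2,4,\dots$, and $k\sim K$ means that $k\in\Z^d$ and $K\le|k|<2K$.

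\subsection{Part 1: a large sieve inequality}

\begin{defin}
Let $0<\epsilon,\tau\le1$. A measure $\nu$ is \emph{$(\epsilon,\tau)$-regular} if it belongs to a family $\mathcal M$ of probability measures on $[-1,1]^d$ for which the following hold, uniformly in $\lambda\in\mathcal M$.
\begin{itemize}
\item[(D)] For each $0<\delta\le1$, the measure $\nu$ is an average of images of members of $\mathcal M$ under maps $y\mapsto x_0+\delta y$.
\item[(F)] $\lambda(B(y,r))\ll r^{d-\epsilon}$ for all balls.
\item[(M)] If $g$ is a trigonometric polynomial with frequencies $k\sim K$, if $\Lambda\ge1$ and if $y'\in[-1,1]^d$, then the function
\[
g^*(p):=\sup_{v\in\R,\ |v|\ge\Lambda/K}\Big|\int g\big(p+v(y-y')\big)\,d\lambda(y)\Big|
\]
satisfies $\|g^*\|_{L^2(\T^d)}\ll\Lambda^{-\tau}\|g\|_{L^2(\T^d)}$.
\end{itemize}
\end{defin}

\begin{prop}\label{prop:sieve}
Let $\nu$ be $(\epsilon,\tau)$-regular with $\epsilon<c:=\tau/3$. Then for every set $\A$ of $N$ integers and every $K$,
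\[
\int\sum_{k\sim K}\Big|\sum_{a\in\A}e(ak\cdot x)\Big|^2d\nu(x)\ \ll\ NK^d+N^{2-c}K^{dc}.
\]
\end{prop}

\begin{proof}
Let $\omega_K(p)=K^d(1+K\|p\|)^{-d-1}$ and
\[
X_{\A,K}(x):=K^d\,\#\{(a,b)\in\A^2:\ \|(a-b)x\|\le1/K\}.
\]
Divide $\T^d$ into cubes $C$ of side $1/K$, and let $n_C$ count the $a\in\A$ with $ax\in C$. Comparing each quantity with $K^d\sum n_C^2$, by means of the Fej\'er kernel in the last case, gives
\begin{equation}\label{eq:pairs}
X_{\A,K}(x)\asymp X_{\A,2K}(x)\asymp\Big\|\sum_{a\in\A}\omega_K(\cdot-ax)\Big\|_2^2\asymp\sum_{|k|<K}\Big|\sum_{a\in\A}e(ak\cdot x)\Big|^2.
\end{equation}
Fix $K_0$. Let $B$ be the least constant such that $\int X_{\A,K}\,d\nu\le BK^{2d}$ whenever $K\le K_0$ and $\#\A\le K^d$. It is finite, and we shall bound it independently of $K_0$.

\smallskip
\emph{Step 1.} We show that if $K\le K_0$, $m\in\N$ and $\#\A\le mK^d$, then
\begin{equation}\label{eq:gain}
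\int\sum_{k\sim K}\Big|\sum_{a\in\A}e(ak\cdot x)\Big|^2d\nu\ll B\,m^{2-c}K^{2d}.
\end{equation}
Split $\A$ into at most $m$ blocks $\B_j$ of consecutive elements, each of size at most $K^d$. Put $H_j=1+\operatorname{diam}\B_j$, $X_j=X_{\B_j,K}$ and
\[
g_j^x(p):=\sum_{a\in\B_j}\sum_{k\sim K}e\big(k\cdot(p-ax)\big).
\]
The left side of \eqref{eq:gain} is $\sum_{j,l}\int\langle g_j^x,g_l^x\rangle\,d\nu$. Each term is $O(BK^{2d})$, since $\|g_j^x\|_2^2\ll X_j(x)$. Let $\Lambda=m^{1/3}$. For each $j$ there are $O(\Lambda^2)$ indices $l$ with $H_l\ge H_j$ and $\dist(\B_j,\B_l)<\Lambda^2H_j$. It therefore suffices to prove that
\begin{equation}\label{eq:decor}
\Big|\int\langle g_j^x,g_l^x\rangle\,d\nu\Big|\ll\Lambda^{-\tau}BK^{2d}
\qquad\text{if }\dist(\B_j,\B_l)\ge\Lambda^2H_j.
\end{equation}

Translating $\A$ does not change the inner product, so assume that $0\in\B_j$. Apply (D) with $\delta=1/(\Lambda KH_j)$. Choose $(x_0,\lambda)$ at random accordingly, and then choose $y,y'$ independently with law $\lambda$. Both $x=x_0+\delta y$ and $x'=x_0+\delta y'$ have law $\nu$. Put $g=g_j^{x'}$.

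Take a kernel $\phi_K$ on $\T^d$ with $\widehat\phi_K(k)=1$ for $|k|<2K$ and $|\phi_K|+K^{-1}|\nabla\phi_K|\ll\omega_K$. For $a\in\B_j$ we have $|a(x-x')|\le2/(\Lambda K)$, and so
\[
\|g_j^x-g\|_2\le\Big\|\sum_{a\in\B_j}\big(\phi_K(\cdot-ax)-\phi_K(\cdot-ax')\big)\Big\|_2\ll\Lambda^{-1}X_j(x')^{1/2}.
\]
Thus replacing $g_j^x$ by $g$ in \eqref{eq:decor} costs $O(\Lambda^{-1}BK^{2d})$. Next,
\[
\langle g,g_l^x\rangle=\sum_{a\in\B_l}g\big(ax'+a\delta(y-y')\big),
\]
where $|a\delta|\ge\Lambda/K$. The average over $y$ is therefore at most $\sum_{a\in\B_l}g^*(ax')$ in modulus. As $g=g*\phi_K$, we have $g^*\ll g^**\omega_K$. By \eqref{eq:pairs} and (M),
\[
\sum_{a\in\B_l}g^*(ax')\ll\|g^*\|_2\,X_l(x')^{1/2}\ll\Lambda^{-\tau}X_j(x')^{1/2}X_l(x')^{1/2}.
\]
Taking expectations proves \eqref{eq:decor}, and hence \eqref{eq:gain}.

\smallskip
\emph{Step 2.} Now let $\Lambda\le K$ be a power of two, and let $h$ be a non-zero integer. Apply (D) with $\delta=\Lambda/(K|h|)$. By (F), each piece gives mass $O(\Lambda^{\epsilon-d})$ to the set $\{\|hx\|\le1/K\}$. If it gives positive mass, then it is carried by $\{\|hx\|\le3\Lambda/K\}$. Hence
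\[
\nu\{\|hx\|\le1/K\}\ll\Lambda^{\epsilon-d}\,\nu\{\|hx\|\le3\Lambda/K\}.
\]
Suppose that $K\le K_0$ and $\#\A\le K^d$. Sum over $h=a-b\neq0$, and then use \eqref{eq:pairs} and \eqref{eq:gain} at the frequencies $K'<K/\Lambda$, with $m=(K/K')^d$. This gives
\[
\int X_{\A,K}\,d\nu\ll K^{2d}+\Lambda^\epsilon\int X_{\A,K/\Lambda}\,d\nu\ll K^{2d}\big(\Lambda^\epsilon+B\Lambda^{\epsilon-dc}\big).
\]
For $K<\Lambda$ we have trivially $X_{\A,K}\le\Lambda^dK^{2d}$. So $B\ll\Lambda^d+B\Lambda^{\epsilon-dc}$, and a large fixed $\Lambda$ yields $B\ll1$.

For $N\ge K^d$ the proposition now follows from \eqref{eq:gain}. If $N<K^d$, choose $K'\le K$ with $N\le K'^d<2^dN$, and use $X_{\A,K}\le(K/K')^dX_{\A,K'}$.
\end{proof}

\subsection{Part 2: counting solutions}

Let $\nu$ be as in Proposition~\ref{prop:sieve}. We deduce \eqref{eq:count}. Omit those $q$ with $\psi(q)=0$. The cube $R_q$ has radius $r_q=\min\{1/2,\psi(q)^{1/d}\}$, and $\Psi(Q):=\sum_{q\le Q}(2r_q)^d\to\infty$. Fix $\eta\in(0,1)$, and round $r_q$ up to an integer power $\rho_q$ of $1+\eta$. For a fixed non-negative $\phi\in C_c^\infty(\R^d)$ let
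\[
F_Q(x,\gamma):=\sum_{q\le Q}\sum_{p\in\Z^d}\phi\big((qx-\gamma+p)/\rho_q\big).
\]
Its mean over $\gamma$ is $\int\phi\cdot\sum_{q\le Q}\rho_q^d$, for every $x$.

Let $F_{\rho,K}$ be the contribution to $F_Q$ of those $q$ with $\rho_q=\rho$ and of the frequencies $k\sim K$ in $\gamma$. Put $\beta_\rho=\rho^d\,\#\{q\le Q:\rho_q=\rho\}$. Proposition~\ref{prop:sieve} and the decay of $\widehat\phi$ give
\[
\|F_{\rho,K}\|^2_{L^2(\nu\times\mu)}\ll(\beta_\rho+\beta_\rho^{2-c})\min\{K\rho,(K\rho)^{-1}\}^c.
\]
By orthogonality in $K$ and the Cauchy--Schwarz inequality in $\rho$,
\[
\operatorname{Var}F_Q\le\sum_K\Big(\sum_\rho\|F_{\rho,K}\|_2\Big)^2\ll\sum_\rho(\beta_\rho+\beta_\rho^{2-c})\ll\Psi(Q)+\Psi(Q)^{2-c}.
\]
Let $Q_n$ be least with $\Psi(Q_n)\ge n^{2/c}$. By Chebyshev's inequality and the Borel--Cantelli lemma, $F_{Q_n}$ is almost surely asymptotic to its mean. So is $F_Q$, because it is non-decreasing in $Q$ and $\Psi(Q_{n+1})\sim\Psi(Q_n)$. Apply this to smooth majorants of $\one_{[-1,1]^d}$ and smooth minorants of $\one_{(1+\eta)^{-1}[-1,1]^d}$. Letting $\eta\to0$ along a sequence gives \eqref{eq:count}.

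It remains to construct $(\epsilon,\tau)$-regular measures on $\Bad(\w)$ with $\tau$ depending only on $d$ and $\epsilon$ arbitrarily small.

\subsection{Part 3: regular measures for $d\ge2$}

We use a smooth variant of the construction of bounded orbits by Kleinbock \& Margulis. We also need their equidistribution theorem \cite[Proposition 2.4.8]{KM}; see also \cite[\S2]{BG}. Let $g_t=t^{-1/(d+1)}\diag(t,1,\dots,1)$, so that $g_tu_yg_t^{-1}=u_{ty}$.

\begin{thmKM}
There are $\beta>0$ and $\ell\in\N$, depending only on $d$, with the following property. Let $\Omega\subset\mathcal X$ be compact. Let $f$ and $\Phi$ be smooth functions supported in the unit ball of $\R^d$ and in $\Omega$ respectively. Then for $z\in\Omega$ and $t\ge1$,
\[
\int f(y)\Phi(g_tu_yz)\,dy=\int f\int_{\mathcal X}\Phi+O_\Omega\big(t^{-\beta}\|f\|_{C^\ell}\|\Phi\|_{C^\ell}\big).
\]
\end{thmKM}

Let $\chi$ be a smooth radial probability density supported in the Euclidean ball of radius $1/2$. Let $\mathrm{SO}(d)$ act on the last $d$ coordinates. Choose a smooth $\mathrm{SO}(d)$-invariant function $\phi:\mathcal X\to[0,1]$ with $\int\phi>3/4$, whose support $\Omega$ is compact and contains $\Z^{d+1}$. By Theorem KM we can fix $b\ge2^{1/\epsilon}$ so large that $\int\phi(g_bu_yz)\chi(y)\,dy>1/2$ for all $z\in\Omega$. Extend the reciprocal of this integral from $\Omega$ to a smooth, compactly supported, $\mathrm{SO}(d)$-invariant function $\zeta:\mathcal X\to[0,2]$.

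Starting from $z_0=z\in\Omega$, choose $y_j$ with density $\zeta(z_j)\phi(g_bu_yz_j)\chi(y)$, and put $z_{j+1}=g_bu_{y_j}z_j\in\Omega$. Then
\[
z_n=g_{b^n}u_{x_n}z,\qquad\text{where }x_n:=\sum_{j<n}b^{-j}y_j.
\]
Let $\nu_z$ be the law of $\lim x_n$. Given $x_n$, this limit is $x_n+b^{-n}y$, where $y$ has law $\nu_{z_n}$. For $n\ge1$ the density of $x_n$ is at most $2^n\chi_n$, where $\chi_n$ is supported in the unit ball and is the convolution of $\chi$ with a probability measure. Thus $\nu:=\nu_{\Z^{d+1}}$ satisfies (D) and (F), with $\mathcal M$ the family of dilates of the $\nu_z$ by factors in $[1/b,1]$. It is carried by $\Bad(\w)$, by Dani's correspondence.

\begin{lem}\label{lem:ray}
There is $\tau=\tau(d)>0$ such that, if $\epsilon$ is small, then
\[
\int_S^{2S}|\widehat\nu_z(s\mathbf e)|^2\,ds\ll S^{-2\tau}
\]
uniformly in $S>0$, $z\in\Omega$ and Euclidean unit vectors $\mathbf e$.
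\end{lem}

\begin{proof}
We may take $S$ large. Choose $n$ so that $W:=Sb^{-n}$ satisfies $W^{4\ell+6}\asymp b^{\beta n}$. Then $W\asymp S^\theta$ with $\theta=\theta(d)\in(0,1)$. Let $\kappa$ be a Schwartz function on $\R$ with $\widehat\kappa=1$ on $[1,2]$ and $\widehat\kappa=0$ outside $[1/2,4]$. Write $\kappa_S=S\kappa(S\,\cdot)$, and let $\pi$ denote the push-forward by $x\mapsto\mathbf e\cdot x$. With $h=\kappa_W*\pi\nu_{z_n}$ and $u=b^n(t-\mathbf e\cdot x_n)$ we have
\[
|\kappa_S*\pi\nu_z(t)|^2=|\E\,b^nh(u)|^2\le\E\frac{b^n}{1+u^2}\cdot\E\,b^n(1+u^2)|h(u)|^2.
\]
The first factor is $O(2^n)$, and $h$ decays rapidly outside $[-2,2]$. Integrating over $t$ gives
\begin{equation}\label{eq:renorm}
\int_S^{2S}|\widehat\nu_z(s\mathbf e)|^2ds\ll2^n\Big(W^{-1}+\int_{W/2}^{4W}\E|\widehat\nu_{z_n}(s\mathbf e)|^2ds\Big).
\end{equation}

Choose $m$ with $b^m\asymp W^2$. For any $z_0\in\mathcal X$, let $\xi\mapsto\Phi_\xi(z_0)$ be the Fourier transform of the image under $x_m$ of the measure
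\[
\prod_{j<m}\zeta(z_j)\phi(z_{j+1})\chi(y_j)\,dy_j.
\]
This function has three properties.
\begin{itemize}
\item If $z_0\in\Omega$ and $|\xi|\le4W$, then $\Phi_\xi(z_0)=\widehat\nu_{z_0}(\xi)+O(W^{-1})$.
\item It is supported in $\operatorname{supp}\zeta$. Conjugation by $g_{b^j}u_{x_j}$ has norm $O(b^j)$, so $\||\Phi_\xi|^2\|_{C^\ell}\ll4^m(mb^m)^\ell\ll W^{4\ell+4}$.
\item The integral $\int_{\mathcal X}|\Phi_\xi|^2$ is a radial function of $\xi$, by $\mathrm{SO}(d)$-invariance. Its integral over $\R^d$ is $O(4^m)$, by Plancherel's theorem.
\end{itemize}
Bound the density of $x_n$ by $2^n\chi_n$, apply Theorem KM to $|\Phi_{s\mathbf e}|^2$, and use polar coordinates. As $d\ge2$, the right side of \eqref{eq:renorm} is
\[
\ll4^{n+m}\big(W^{-1}+W^{1-d}+b^{-\beta n}W^{4\ell+5}\big)\ll S^{4\epsilon-\theta}.
\]
So $\tau=\theta/4$ works for $\epsilon\le\theta/8$.
\end{proof}

Property (M) follows by the Sobolev embedding argument familiar from \cite{RdF}. For $k\sim K$ put $F_k(v)=\int e(vk\cdot(y-y'))\,d\lambda(y)$. The lemma gives
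\[
\int_{|v|\ge\Lambda/(2K)}|F_k(v)|^2dv\ll K^{-1}\Lambda^{-2\tau}.
\]
The function $F_k$ is bounded and has spectrum in $[-4dK,4dK]$. So $F_k'/K$ is the convolution of $F_k$ with a fixed Schwartz function rescaled to width $1/K$, and it obeys the same bound on $|v|\ge\Lambda/K$. With $G(p,v)=\sum_k\widehat g(k)e(k\cdot p)F_k(v)$ we have
\[
g^*(p)^2\le\int_{|v|\ge\Lambda/K}\big(K|G|^2+K^{-1}|\partial_vG|^2\big)\,dv.
\]
Integrating over $p$ and applying Parseval's identity proves (M).

\subsection{Part 4: regular measures for $d=1$}

Here we use block measures of the kind introduced by Kaufman \cite{Kau}. Identify a word $\sigma=a_1\cdots a_N$ with the map
\[
\sigma(y)=[0;a_1,\dots,a_N+y]=\frac{p_N+p_{N-1}y}{q_N+q_{N-1}y},
\]
and put $I_\sigma=\sigma([0,1])$. Fix a large even $n$. Choose $M$ so that the intervals $I_\sigma$ with $\sigma\in\{1,\dots,M\}^n$ have total length at least $1/2$. Pick such blocks independently, with probabilities proportional to $|I_\sigma|$. Let $\nu$ be the law of the resulting continued fraction, which is badly approximable.

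A word $\sigma$ of $m$ blocks has probability $P_\sigma\le4^m|I_\sigma|$, while $|I_\sigma|\ll2^{-nm}$. Hence $P_\sigma\ll|I_\sigma|^{1-\epsilon}$ if $n$ is large. Let $\Gamma_\delta$ be the set of words obtained by adding blocks until $|I_\sigma|\le\delta$. Then $|I_\sigma|\asymp\delta$ on $\Gamma_\delta$, and $\nu=\sum_{\sigma\in\Gamma_\delta}P_\sigma\,\sigma_*\nu$. So (D) and (F) hold, and the members of $\mathcal M$ have the form
\[
\lambda=\varphi_*\nu,\qquad\varphi(y)=\frac{sy}{1+\beta y},\qquad s\asymp1,\quad0\le\beta\le1.
\]

We prove (M) with $\tau=1/100$ for $\epsilon\le10^{-3}$. Maximal estimates for other Cantor measures go back to \cite{LP,Lab}. By summing a geometric series, it is enough to treat $\Lambda/K\le|v|\le2\Lambda/K$. After rescaling, $1\le|v|\le2$, and $g$ is periodic with frequencies in $\Lambda\le|\xi|\le2\Lambda$. Then $g=g*\kappa_\Lambda$, where now $\widehat\kappa=1$ on $\pm[1,2]$ and $\widehat\kappa=0$ outside $\pm[1/2,4]$. For a measurable choice $v(p)$ of $v$, and for $h$ supported in $[-6,6]$, put
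\[
\mathcal Th(p):=\int(h*\kappa_\Lambda)\big(p+v(p)(y-y')\big)\,d\lambda(y)\qquad(0\le p\le1).
\]
By (F) we have $\|\mathcal Th\|_\infty\ll\Lambda^\epsilon\|h\|_1$. We shall show that
\begin{equation}\label{eq:L1}
\|\mathcal Th\|_1\ll\Lambda^{-1/36+2\epsilon}\|h\|_\infty.
\end{equation}
Interpolation then gives $\|\mathcal Th\|_2\ll\Lambda^{-\tau}\|h\|_2$. The part of $g$ outside $[-6,6]$ contributes only through the tail of $\kappa_\Lambda$, so
\[
\int_0^1g^*(p)^2\,dp\ll\Lambda^{-2\tau}\int\frac{|g(u)|^2}{1+u^2}\,du.
\]
Averaging over the translates of $g$ yields (M).

To prove \eqref{eq:L1}, let $|h|\le1$ and $L=\lceil\Lambda^{1/6}\rceil$. Divide $[0,1]$ into $L^2$ equal intervals $J$, with midpoints $y_J$. Let $\nu_J$ be the restriction of $\nu$ to $J$, written in the variable $t=L^2(y-y_J)$. For $\sigma\in\Gamma_{1/L}$, Taylor's formula gives
\[
\varphi\sigma(y_J+L^{-2}t)-y'=A_{J,\sigma}+B_{J,\sigma}t+C_{J,\sigma}t^2+O(L^{-7}),
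\]
where
\[
B_{J,\sigma}\asymp L^{-3},\qquad
\frac{C_{J,\sigma}}{B_{J,\sigma}}=-\frac{L^{-2}\beta_\sigma}{1+\beta_\sigma y_J},\qquad
\beta_\sigma=\frac{q_{N-1}+\beta p_{N-1}}{q_N+\beta p_N}.
\]
The numbers $A_{J,\sigma}$ are bounded and are separated by $\gg L^{-3}$. The number $\beta_\sigma=[0;a_N,\dots,a_1+\beta]$ lies in the cylinder of the reversed word. These cylinders have length $\asymp1/L$, and any two are nested or have disjoint interiors, so they have bounded overlap. Hence an interval of length $1/L$ contains $\beta_\sigma$ for only $O(1)$ words $\sigma$.

Put $f(u)=(h*\kappa_\Lambda)(u/\Lambda)$, so that $\|f\|_\infty\ll1$ and $\|f\|_2^2\ll L^6$. Define
\begin{align*}
G_J(A,B,C)&:=\int f(A+Bt+Ct^2)\,d\nu_J(t),\\
\Theta_{J,\sigma}(p)&:=\Lambda\big(p+v(p)A_{J,\sigma},\ v(p)B_{J,\sigma},\ v(p)C_{J,\sigma}\big).
\end{align*}
Let $\mu_J$ be the law of $\Theta_{J,\sigma}(p)$ when $p$ is uniform and $\sigma$ has probability $P_\sigma$. Let $\Delta$ run over the unit lattice cubes that it charges, and put $E_J=\sum_\Delta\mu_J(\Delta)^2$. By (F), Lemma~\ref{lem:cone} of the Appendix applies to a constant multiple of $L^{2-5\epsilon}\nu_J$, with $W\asymp L^3$. It gives
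\[
\Big(\sum_\Delta\sup_\Delta|G_J|^6\Big)^{1/6}\ll L^{-1+6\epsilon}.
\]
Since $(\sum_\Delta\mu_J(\Delta)^{6/5})^{5/6}\le E_J^{1/6}$, H\"older's inequality yields
\begin{equation}\label{eq:holder}
\|\mathcal Th\|_1\ll L^{-1}+\sum_J\int|G_J|\,d\mu_J\ll L^{-1}+L^{-1+6\epsilon}\sum_JE_J^{1/6}.
\end{equation}

For fixed $J$, the cube containing $\Theta_{J,\sigma}(p)$ determines $C_{J,\sigma}/B_{J,\sigma}$ up to $O(L^{-3})$, and hence $\beta_\sigma$ up to $O(1/L)$. So each cube is charged by $O(1)$ words, and
\[
\sum_JE_J\ll L^{-2+2\epsilon}\int_0^1\!\!\int_0^1n(p,p')\,dp\,dp',
\]
where $n(p,p')$ counts the pairs $(J,\sigma)$ with $|\Theta_{J,\sigma}(p)-\Theta_{J,\sigma}(p')|\le1$. With $V=v(p)-v(p')$, this inequality forces
\[
|V|\ll L^{-3}\qquad\text{and}\qquad|p-p'+VA_{J,\sigma}|\le1/\Lambda.
\]
The separation of the $A_{J,\sigma}$ gives $n(p,p')\ll L^3/(1+\Lambda|V|)$. Moreover, $n(p,p')=0$ unless $\Lambda|p-p'|\ll1+\Lambda|V|$. Thus $n(p,p')\ll L^3/(1+\Lambda|p-p'|)$, and $\sum_JE_J\ll L^{-5+3\epsilon}$. There are $L^2$ intervals $J$, so \eqref{eq:holder} is $O(L^{-1/6+7\epsilon})$. This proves \eqref{eq:L1} and completes the proof of Theorem~\ref{thm:main} for equal weights.

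\section{Proof of Theorem~\ref{thm:proj}}\label{sec:unequal}

Singular measures with uniformly bounded projections were constructed at random by Shmerkin \& Suomala \cite{SS}. Our construction is deterministic. The boxes adapted to $\Bad(\w)$ become more and more eccentric, so at all but a bounded range of scales a given hyperplane is nearly parallel to one of two groups of coordinates. We remove the well approximable points while preserving the marginals in both groups.

\subsection{Part 1: a measure avoiding thin sets}

Put $r_l=1+w_l\in(1,2)$. Let $Y$ be the set of indices of largest weight, let $Z$ be its complement, and write $x=(y,z)\in[0,1)^d$ accordingly. For integers $s,t\ge0$, an \emph{$(s,t)$-box} is a dyadic box with sides $2^{-\lfloor r_ls\rfloor}$ for $l\in Y$ and $2^{-\lfloor r_lt\rfloor}$ for $l\in Z$. We allow $s$ or $t$ to be $\infty$, meaning that $y$ or $z$ is fixed. Let $\E_{s,t}$ denote Lebesgue averaging over these boxes. A function or a set has \emph{type} $(s,t)$ if it is fixed by $\E_{s,t}$.

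\begin{defin}
A set $D$ is \emph{$\delta$-thin} for the square $[s_0,s_1]\times[t_0,t_1]$ if it has type $(s_1,t_1)$, and $\E_{s_0,\infty}\one_D\le\delta$ and $\E_{\infty,t_0}\one_D\le\delta$ everywhere.
\end{defin}

Such a set is also $\delta$-thin for any square containing the given one.

Let $T_0$ be a large power of two, and put $\ell(s,t)=T_0+|s-t|$. Constants are independent of $T_0$ unless we say otherwise. A dyadic square $I\times J\subset[0,\infty)^2$ of side $T$ is \emph{admissible} if $T=T_0$ or $T_0<T\le\dist(I,J)$. The maximal admissible squares are called \emph{tiles}, and they partition the quadrant. We write a tile as $\Q=[s_0,s_1]\times[t_0,t_1]$, denote its side by $T$, and call $[t_0,t_1]$ its \emph{range}. A tile with $T>T_0$ is \emph{upper} or \emph{lower} according as it lies above or below the diagonal.

The parent of a tile is not admissible, and moving an admissible square away from the diagonal keeps it admissible. This gives the following facts.
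\begin{itemize}
\item[(T1)] At most seven tiles have a given range, and $T\le\ell(s,t)\le5T$ on a tile of side $T$.
\item[(T2)] Let $J=[t,t+T]$ be dyadic with $t\ge2T>2T_0$. The upper tiles whose range contains $J$ lie side by side and stretch from $s=0$ to $s=t-T$. From left to right their ranges are nested and non-increasing. We call any initial segment of such a list a \emph{row}.
\item[(T3)] The left edge of a tile lies in the axis $s=0$, or lies in the right edge of an upper tile, or is a union of whole right edges of tiles that are not upper.
\end{itemize}
The same statements hold with $s$ and $t$ exchanged.

\begin{prop}\label{prop:thin}
Fix $c\in(0,1)$ and let $T_0$ be large enough. Suppose that for each tile $\Q$ we are given a set $O_\Q$ which is $2^{-cT}$-thin for $\Q$. Then there is a probability measure $\nu_0$ on $[0,1)^d$ such that
\begin{itemize}
\item[(a)] $\nu_0(O_\Q)=0$ for every tile;
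\item[(b)] $\nu_0(R)\le C^{1+t/T_0}\mu(R)$ for every $(t,t)$-box $R$, with $C$ absolute;
\item[(c)] for $k\ne0$, the image of $\nu_0$ under $x\mapsto k\cdot x$ has density $O_{T_0}(1/|k|)$.
\end{itemize}
\end{prop}

We first enlarge the sets $O_\Q$. For an upper tile $\Q$ and $t\in T_0\Z\cap[t_0,t_1]$ put
\[
h_{\Q,t}:=8^{(t_1-t)/T_0}\,\E_{\infty,t}\one_{O_\Q}.
\]
Let $D_\Q$ be the set on which, for some such $t$,
\begin{equation}\label{eq:prune}
h_{\Q,t}>2^{-cT/2}\qquad\text{and}\qquad\sum_{\Q'}h_{\Q',t}\ge1,
\end{equation}
the sum being over the row that ends with $\Q$. Taking $t=t_1$ shows that $D_\Q\supset O_\Q$. The set $D_\Q$ has type $(s_1,t_1)$. Markov's inequality, applied to the first condition, shows that it is $2^{-cT/3}$-thin for $\Q$. Define $D_\Q$ symmetrically for lower tiles, and put $D_\Q=O_\Q$ if $T=T_0$.

\begin{lem}\label{lem:survive}
Let $\Q_1,\dots,\Q_n$ be a row, and let $t\in T_0\Z$ lie in the range of $\Q_n$. In each $(\infty,t)$-box, the proportion of $\bigcup_iD_{\Q_i}$ is either $1$ or at most $2/7$.
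\end{lem}

\begin{proof}
Suppose that the proportion is not $1$. At times up to $t$ the functions in \eqref{eq:prune} are constant on the box, so \eqref{eq:prune} fails there for every $\Q_i$. Consider the last $i$, if any, for which its first condition holds at time $t$. The terms $h_{\Q_j,t}$ with $j\le i$ have sum less than $1$, and the others have sum at most $1$ by (T1). So $\sum_jh_{\Q_j,t}\le2$ on the box.

For $t'=t+uT_0$, the sum of $h_{\Q_j,t'}$ over those $j$ for which it is defined therefore has mean at most $2\cdot8^{-u}$ on the box. By Markov's inequality, the proportion in question is at most $\sum_{u\ge1}2\cdot8^{-u}=2/7$.
\end{proof}

\begin{lem}\label{lem:couple}
In a product of two probability spaces, let $D$ be a set all of whose sections, in both directions, have measure at most $\delta\le1/6$. Then there is a function $\rho=\one_{D^c}(1+h)$, with $|h|\le6\delta$, whose integral in either variable is identically $1$.
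\end{lem}

\begin{proof}
Let $E_1,E_2$ be the two partial integrals, and put $S=E_1+E_2-E_1E_2$. The map $h\mapsto S(\one_D(1+h))$ contracts the supremum norm by the factor $3\delta$. So it has a fixed point with $|h|\le6\delta$. Then $\rho-1=(S-I)(\one_D(1+h))$, and this is annihilated by $E_1$ and $E_2$.
\end{proof}

We now construct functions $m_{s,t}\ge0$ of type $(s,t)$ such that
\[
\E_{s',t'}m_{s,t}=m_{s',t'}\qquad(s'\le s,\ t'\le t).
\]
Start with $m_{s,0}=m_{0,t}=1$. List the tiles by recursively visiting the four quarters of each dyadic square in the order south-west, south-east, north-west, north-east. Every initial union of tiles is then closed under moving left or down. So when we reach $\Q$, the functions are already defined on its left and bottom edges, and nowhere else in $\Q$. Put
\[
p_Y=m_{s_1,t_0}/m_{s_0,t_0},\qquad p_Z=m_{s_0,t_1}/m_{s_0,t_0},
\]
with the convention $0/0=0$ here and below. On each $(s_0,t_0)$-box where $m_{s_0,t_0}>0$, these are probability densities in $y$ and in $z$ respectively. We check below that
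\begin{equation}\label{eq:edge}
p_Y,\ p_Z\le C^{T/T_0}
\end{equation}
with $C$ absolute. Granting this, apply Lemma~\ref{lem:couple} on each such box to $D_\Q$ and these two densities. On the other boxes take $\rho=\one_{D_\Q^c}$. We obtain a function $\rho_\Q$ of type $(s_1,t_1)$ with
\[
\rho_\Q=0\ \text{ on }D_\Q,\qquad|\rho_\Q-1|\le\eta_T:=2^{-cT/4}\ \text{ elsewhere}.
\]
Set
\begin{equation}\label{eq:rec}
m_{s_1,t_1}:=\rho_\Q\,p_Y\,p_Z\,m_{s_0,t_0},
\end{equation}
and define $m_{s,t}$ on the rest of $\Q$ by averaging. By Lemma~\ref{lem:couple}, this agrees with the values on the left and bottom edges.

To check \eqref{eq:edge}, consider a row that has already been treated. Let $s$ be its right end, let $J$ be the range of its last tile, and let $P$ be the product of its functions $\rho_\Q$. Formula \eqref{eq:rec} can be written as $m_{s_1,t_1}=p_Y\rho_\Q m_{s_0,t_1}$. Induction along the row therefore gives a function $\alpha\ge0$ of type $(s,\min J)$ with
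\begin{equation}\label{eq:row}
m_{s,t}=\alpha\,\E_{\infty,t}P\qquad(t\in J).
\end{equation}
By (T1), $P$ lies in $[0.9,1.1]$ wherever it is non-zero. So Lemma~\ref{lem:survive} gives
\begin{equation}\label{eq:dich}
\E_{\infty,t}P\in\{0\}\cup[1/2,2]\qquad(t\in J\cap T_0\Z).
\end{equation}
In the first two cases of (T3) it follows that $p_Z\le4$. In the third case, $p_Z$ is the product of the ratios $m_{s_1',t_1'}/m_{s_1',t_0'}$ over the left neighbours $\Q'$, and each ratio is at most twice the function $p_Z$ of $\Q'$. Iterating gives $p_Z\le8^n$, where $n$ is the number of tiles with range inside $[t_0,t_1]$. By (T1) we have $n\le14T/T_0$. The bound for $p_Y$ is symmetric, so \eqref{eq:edge} holds and the induction is complete.

Let $\nu_0$ be the weak limit of the measures $m_{t,t}\,d\mu$. Its marginals in $y$ and in $z$ are Lebesgue measure. Hence the boundaries of boxes are null, and $\nu_0(R)=\int_Rm_{s,t}\,d\mu$ for every $(s,t)$-box $R$. This gives (a). The diagonal squares of side $T_0$ are tiles, so
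\begin{equation}\label{eq:diag}
m_{t+T_0,t+T_0}\le Cm_{t,t}\qquad(t=0,T_0,2T_0,\dots)
\end{equation}
with $C$ absolute. This gives (b).

\subsection{Part 2: the projections}

We now prove (c). For a multiple $t$ of $T_0$, the upper tiles whose range has $t$ as an interior point form a row, possibly empty. With the product taken over this row, put
\[
\Pi_t:=\E_{\infty,t}\prod\rho_\Q,\qquad\widetilde m_t:=m_{t,t}/\Pi_t.
\]
By \eqref{eq:row} and \eqref{eq:dich} we have $m_{t,t}/2\le\widetilde m_t\le2m_{t,t}$.

\begin{lem}\label{lem:super}
If $J=[t,t+T]$ is dyadic and $t\ge2T>2T_0$, then
\[
\E_{t-T,\infty}\,\widetilde m_{t+T}\le(1+C\eta_T)\,\E_{t-T,\infty}\,\widetilde m_t.
\]
\end{lem}

\begin{proof}
Let $P$ and $\alpha$ belong to the full row in (T2). Its tiles have side at least $T$, and they include those which define $\Pi_t$ and $\Pi_{t+T}$. These two functions therefore have type $(t-T,\infty)$. By \eqref{eq:row}, the two averages in the lemma are
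\[
\alpha\,\E_{\infty,t+T}P/\Pi_{t+T}\qquad\text{and}\qquad\alpha\,\E_{\infty,t}P/\Pi_t.
\]
Bounding the extra factors of $P$ from above shows that the first is at most $(1+O(\eta_T))\alpha$.

A factor of $P$ that is absent from $\Pi_t$ belongs to a tile with $t_0=t$. If that tile has side $T'$, then $\E_{\infty,t}|\rho_\Q-1|\le2\eta_{T'}$ by thinness. Hence $\E_{\infty,t}P=\Pi_t+O(\eta_T)$. Where $\Pi_t\ge1/2$, the second average is thus at least $(1-O(\eta_T))\alpha$. Where $\Pi_t=0$, both averages vanish.
\end{proof}

Write $k=(k_Y,k_Z)$. If either part is zero, then (c) follows from the marginals. Otherwise put
\[
\kappa_Y(t)=\max_{l\in Y}|k_l|2^{-r_lt},\qquad\kappa_Z(t)=\max_{l\in Z}|k_l|2^{-r_lt}.
\]
Let $\beta\in(0,1)$ be the gap between the two largest distinct weights. Then $\log_2(\kappa_Y/\kappa_Z)$ decreases at rate at least $\beta$, so it vanishes at a unique $t_*\in\R$. Let $\pi f$ denote the density of the image of $f\,d\mu$ under $x\mapsto k\cdot x$.

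Consider the maximal dyadic intervals $J=[t,t+T]\subset[0,\infty)$ with $T>T_0$ and $\dist(J,\{0,t_*\})\ge6T/\beta$. There are $O(1)$ of each length. They cover $[0,\infty)$ apart from $O(T_0)$-neighbourhoods of $0$ and $t_*$, and they form at most one unbroken run on each side of $t_*$. We claim that if $J$ lies to the right of $t_*$, then
\begin{equation}\label{eq:step}
\|\pi\widetilde m_{t+T}\|_\infty\le(1+O(\eta_T))\,\|\pi\widetilde m_t\|_\infty.
\end{equation}

Put $n=t-2T$. The condition on $J$ gives $\kappa_Y(n)\le\kappa_Z(t+T)$. Let
\[
F=\widetilde m_{t+T}-(1+C\eta_T)\widetilde m_t,\qquad f=F-\E_{t-T,\infty}F.
\]
Then $F\le f$ by Lemma~\ref{lem:super}. The function $f$ has type $(t+T,t+T)$ and satisfies $\E_{t-T,\infty}f=0$. By \eqref{eq:diag} we also have $|f|\le2^{T/2}m_{n,n}$, since $T_0$ is large.

Fix an $(n,n)$-box $R$, and let $(y,z)$ be uniform in $R$. Let $(y_0,z_0)$ be the lower corner of the $(t-T,t+T)$-box containing $(y,z)$. The variable $k_Z\cdot(z-z_0)$ is independent of $(y,z_0)$, and its density $\omega$ has total variation $O(1/\kappa_Z(t+T))$. The cancellation of $f$ gives
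\begin{multline*}
\pi(f\one_R)(u)=\mu(R)\,\E\Big[f(y,z_0)\big(\omega(u-k_Y\cdot y-k_Z\cdot z_0)\\
-\omega(u-k_Y\cdot y_0-k_Z\cdot z_0)\big)\Big].
\end{multline*}
The two arguments of $\omega$ differ by $O(\kappa_Y(t-T))$. We estimate the probability that $k_Y\cdot y+k_Z\cdot z_0$ lies in a given interval of this length. First, $k_Z\cdot z_0$ must lie in an interval of length $O(\kappa_Y(n))$, which has probability $O(\kappa_Z(t+T)/\kappa_Z(n))$. Given $z_0$, the remaining probability is $O(\kappa_Y(t-T)/\kappa_Y(n))=O(2^{-T})$. Integrating against the variation of $\omega$, we obtain
\[
|\pi(f\one_R)(u)|\ll2^{-T/2}\,\nu_0(R)/\kappa_Z(n).
\]
Only boxes inside a slab $|k\cdot x-u|\ll\kappa_Z(n)$ contribute to $\pi f(u)$. Their total $\nu_0$-measure is $O(\kappa_Z(n)\|\pi m_{t,t}\|_\infty)$. Hence $\|\pi f\|_\infty\ll2^{-T/2}\|\pi\widetilde m_t\|_\infty$, which proves \eqref{eq:step}.

To the left of $t_*$ the same argument applies, with $Y,Z$ exchanged and lower tiles in place of upper ones. The factors $1+O(\eta_T)$ have bounded product, and \eqref{eq:diag} covers the two gaps. So for arbitrarily large $t$,
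\[
\|\pi m_{t,t}\|_\infty\ll_{T_0}\|\pi m_{0,0}\|_\infty\le1/|k|.
\]
This proves (c), and with it Proposition~\ref{prop:thin}.

\subsection{Part 3: the Diophantine conditions}

We now express bad approximability in terms of thin sets. The idea of imposing a two-parameter family of lattice conditions, each controlled by earlier ones through quantitative non-divergence, comes from Beresnevich, Nesharim \& Yang \cite{BNY2}. We use the following case of \cite[Theorem 2.2]{Kle}, in which all the coordinate functions are affine.

\begin{thmK}
There is $\alpha_0=\alpha_0(d)>0$ with the following property. Let $B$ be a box in a coordinate subspace of $\R^d$, let $g\in\mathrm{SL}_{d+1}(\R)$, let $\mathcal L\in\mathcal X$ and let $0<\varrho\le1$. Suppose that $\sup_{x\in B}|gu_xv|\ge\varrho^j$ for $1\le j\le d$ and every non-zero decomposable $v\in\bigwedge^j\mathcal L$. Then the proportion of $x\in B$ for which $gu_x\mathcal L$ has a non-zero vector shorter than $\delta$ is $O_d((\delta/\varrho)^{\alpha_0})$.
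\end{thmK}

Let $a_{s,t}$ be the positive matrix of determinant one that is proportional to
\[
\diag\big(1,\ (2^{-r_ls})_{l\in Y},\ (2^{-r_lt})_{l\in Z}\big).
\]
Thus $a_{t,t}=\diag(2^t,2^{-w_1t},\dots,2^{-w_dt})$. Let $e_I$, for $\emptyset\ne I\subsetneq\{0,\dots,d\}$, be the standard basis vectors of the exterior powers. The eigenvalues of $a_{1,1}$, $a_{1,0}$ and $a_{0,1}$ on them are at least $2^{-d-1}$. Put $c_1=\min\{w_1,\dots,w_d,1/(d+1)\}$. The eigenvalue on $e_I$ is at least $2^{c_1}$ in each of the following cases:
\begin{equation}\label{eq:eig}
a_{1,1}\text{ with }0\in I;\qquad a_{1,0}\text{ with }I\cap Y=\emptyset;\qquad a_{0,1}\text{ with }I\cap Z=\emptyset.
\end{equation}
Choose $\vartheta\in(0,1/2)$ so that $a_{s,t}$ contracts no $e_I$ with $0\in I$ when $(s,t)$ lies in the cone
\[
\mathcal C:=\{(s,t)\in\Z_{\ge0}^2:\ |s-t|\le\vartheta(s+t)\}.
\]

Put $\theta=c_1/(3d)$. For $(s,t)\in\mathcal C$ write $\ell=\ell(s,t)$. Let $V_{s,t}$ be the union of the $(s,t)$-boxes that contain a point $x$ for which $a_{s,t}u_x\Z^{d+1}$ has a non-zero vector shorter than $2^{-\theta\ell}$. At every point of $V_{s,t}$ this lattice has a non-zero vector of length $O(2^{-\theta\ell})$. For non-zero integral $v$, some coordinate $(u_xv)_I$ with $0\in I$ is a non-zero affine function of $x$ with integer coefficients. So Theorem K applies on $[0,1]^d$ with $\varrho=1/2$, and
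\begin{equation}\label{eq:global}
\mu(V_{s,t})\ll2^{-\alpha_0\theta\ell}.
\end{equation}

Call $(s,t)$ \emph{inner} if $\ell\le\vartheta(s+t)/2$. In that case $s,t\ge\ell$. Let $U$ be the power of two with $\ell/32<U\le\ell/16$, let $n=\lfloor U/(4d+4)\rfloor$, and put
\[
O_{s,t}:=V_{s,t}\setminus\big(V_{s-n,t}\cup V_{s,t-n}\cup V_{s-n,t-n}\big).
\]
The three shifted points lie in $\mathcal C$.

\begin{lem}\label{lem:local}
There is $c_2=c_2(\w)>0$ such that, for large $T_0$ and all inner $(s,t)$, both $\E_{s-U,\infty}\one_{O_{s,t}}$ and $\E_{\infty,t-U}\one_{O_{s,t}}$ are at most $2^{-c_2U}$.
\end{lem}

\begin{proof}
The two bounds are proved in the same way, so we treat the first. Consider an $(s-U,\infty)$-box that contains a point $x\in O_{s,t}$, and let $\mathcal L=a_{s,t}u_x\Z^{d+1}$. The lattices attached to the points of this box are $u_y\mathcal L$, where $y$ runs over a box $B\subset\R^Y$ which contains $0$ and has sides at least $2^U$. Let $\varrho=2^{-\theta(\ell-n)}$. If the hypothesis of Theorem K holds, then $V_{s,t}$ has proportion $O(2^{-\alpha_0\theta n})$ in the box, as required.

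Otherwise there is a non-zero decomposable $v=\sum v_Ie_I\in\bigwedge^j\mathcal L$ with $\sup_B|u_yv|<\varrho^j$. Then $|v|<\varrho^j$. Since $u_ye_l=e_l+y_le_0$, we also have
\[
|v_I|\ll2^{-U}\varrho^j\qquad\text{if }0\notin I\text{ and }I\cap Y\ne\emptyset.
\]
Suppose that $I\subset Z$ and $i\in I'\cap Y$. The Pl\"ucker relation
\[
v_Iv_{I'}=\sum_{l\in I\setminus I'}\pm\,v_{I\cup\{i\}\setminus\{l\}}\ v_{I'\cup\{l\}\setminus\{i\}}
\]
shows that $|v_Iv_{I'}|\ll2^{-U}\varrho^{2j}$. Hence the bound $|v_I|\ll2^{-U/2}\varrho^j$ holds either for all $I$ with $0\notin I$, or for all $I$ that meet $Y$. By \eqref{eq:eig} and the choice of $n$, either $a_{n,n}^{-1}v$ or $a_{n,0}^{-1}v$ has norm $O(2^{-c_1n}\varrho^j)$.

By Minkowski's theorem, $a_{n,n}^{-1}\mathcal L$ or $a_{n,0}^{-1}\mathcal L$ then has a non-zero vector of length $O(2^{-3\theta n}\varrho)$. For large $T_0$ this is less than $2^{-\theta(\ell+n)}$. So $x\in V_{s-n,t-n}\cup V_{s-n,t}$, which contradicts $x\in O_{s,t}$.
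\end{proof}

Next we distribute $O=O_{s,t}$ among the tiles. Let $s',t'$ be the largest multiples of $U$ with $s'<s$ and $t'<t$, and put $\delta=2^{-c_2U/3}$. The four sets
\begin{align*}
O^{00}&=\{\E_{s',t'}\one_O>\delta^2\},&O^{01}&=\{\E_{s',\infty}\one_O>\delta\}\setminus O^{00},\\
O^{10}&=\{\E_{\infty,t'}\one_O>\delta\}\setminus O^{00},&O^{11}&=O\setminus(O^{00}\cup O^{01}\cup O^{10})
\end{align*}
cover $O$. By Lemma~\ref{lem:local} and Markov's inequality, $O^{ab}$ is $\delta$-thin for the dyadic square of side $U$ with top right corner $(s'+aU,t'+bU)$. By (T1), this square lies in a single tile, whose side satisfies $U\le T\le64U$. Each tile receives $O(T^2)$ such sets. Their union $O_\Q$ is therefore $2^{-cT}$-thin for $\Q$, for some $c=c(\w)>0$ and all large $T_0$. Let $\nu_0$ be the measure given by Proposition~\ref{prop:thin}. It vanishes on every $O_{s,t}$.

The points of $\mathcal C$ that are not inner satisfy $s+t<2\ell/\vartheta$. By (b) and \eqref{eq:global}, their sets $V_{s,t}$ have total $\nu_0$-measure
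\[
\ll\sum_{\ell\ge T_0}\ell\,C^{2\ell/(\vartheta T_0)}\,2^{-\alpha_0\theta\ell},
\]
and so less than $1/2$ when $T_0$ is large. Remove these sets and normalise, to obtain a probability measure $\nu\le2\nu_0$.

By induction on $s+t$, $\nu$-almost every $x$ avoids $V_{s,t}$ for all $(s,t)\in\mathcal C$. Taking $s=t$, and using Mahler's criterion and Dani's correspondence, we see that $\nu(\Bad(\w))=1$. A $(t,t)$-box has sides at most $2^{-t}$, so (b) gives $\nu(B(x,r))\ll r^{d-\epsilon}$ once $T_0$ is large. The bound on the projections of $\nu$ follows from (c).

\subsection{Part 4: counting solutions}

For $k\in\Z^d\setminus\{0\}$, the variable $k\cdot x$ lies in an interval of length $O(|k|)$. So its reduction modulo one has density $O(1)$ under $\nu$. Two applications of Parseval's identity give, for all $M<N$,
\begin{multline*}
\iint\Big|\sum_{M<q\le N}\big(\one_{A_q}(qx-\gamma)-\mu(A_q)\big)\Big|^2d\mu(\gamma)\,d\nu(x)\\
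=\sum_{k\ne0}\int\Big|\sum_{M<q\le N}\widehat{\one_{A_q}}(k)\,e(qk\cdot x)\Big|^2d\nu(x)\ll\sum_{M<q\le N}\mu(A_q).
\end{multline*}
By the G\'al--Koksma lemma \cite[Lemma 1.5]{Harman}, such a variance bound implies that the counting function is almost surely $\Psi+O(\Psi^{1/2}\log^{3/2+\delta}\Psi)$ for every $\delta>0$. This proves Theorem~\ref{thm:proj}. Taking $A_q=R_q$ completes the proof of Theorem~\ref{thm:main}. \qed

\section{Appendix}

We prove the estimate for averages over parabolas that was used for $d=1$. The argument follows Wolff's route to local smoothing \cite{Wol}. Its input is the cone decoupling theorem of Bourgain \& Demeter \cite[Theorem 1.2]{BD}, which we state after a linear change of variables.

\begin{thmBD}
Divide $[-1,1]$ into intervals $I$ of length $\asymp W^{-1/2}$. Suppose that $F_I:\R^3\to\mathbb C$ has Fourier support within $O(1/W)$ of $\{\xi(1,t,t^2):\ t\in I,\ 1/2\le|\xi|\le4\}$. Then $\|\sum_IF_I\|_6^2\ll_\epsilon W^\epsilon\sum_I\|F_I\|_6^2$ for every $\epsilon>0$.
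\end{thmBD}

\begin{lem}\label{lem:cone}
Let $W\ge1$, and let $\rho$ be a measure on $[-1,1]$ which gives mass at most $1/W$ to each interval of length $1/W$. Let $f\in L^2(\R)$ have Fourier support in $1/2\le|\xi|\le4$, and put $G(A,B,C)=\int f(A+Bt+Ct^2)\,d\rho(t)$. Then
\[
\sum_\Delta\sup_\Delta|G|^6\ll_\epsilon W^\epsilon\,\|f\|_\infty^4\,\|f\|_2^2,
\]
where $\Delta$ runs over the unit lattice cubes that meet $\R\times[-W,W]^2$.
\end{lem}

\begin{proof}
Take a Schwartz function $\omega$ with $|\omega|\ge1$ on $[-2,2]$ and with $\widehat\omega$ compactly supported. Let
\[
F_I(A,B,C):=\omega(B/W)\,\omega(C/W)\int_If(A+Bt+Ct^2)\,d\rho(t).
\]
These functions have the Fourier supports required in Theorem BD. Their sum has bounded spectrum, so the sum in the lemma is $O(\|\sum_IF_I\|_6^6)$.

Clearly $\|F_I\|_\infty\ll W^{-1/2}\|f\|_\infty$. Applying Plancherel's theorem in $A$, and then integrating in $B$ and $C$, gives
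\[
\|F_I\|_2^2\ll W^2\|f\|_2^2\cdot(\rho\times\rho)\{(t,t')\in I^2:\ |t-t'|\ll1/W\}\ll W^{1/2}\|f\|_2^2.
\]
Hence $\|F_I\|_6^6\ll W^{-3/2}\|f\|_\infty^4\|f\|_2^2$. There are $O(W^{1/2})$ intervals $I$, and the lemma follows from Theorem BD.
\end{proof}

\end{document}
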